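\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\nex}{\mathrm{next}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Edge Eigenvalues of Spherical Buildings:\\ A Short Proof via Great Circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shen proved that every edge eigenvalue of the building of a finite group of Lie type over $\Fq$ is a root of a power of $q$. We give a short proof, including his refinement with explicit exponents and multiplicities.

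Since apartments are convex, a geodesic walk stays in one apartment for half a great circle. A power of the edge operator therefore equals the opposition operator, and Springer's determinant argument finishes the proof. No decomposition of the longest Weyl element and no calculation with products of parabolic double cosets is needed.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Ihara's zeta function \cite{Ihara} counts the closed non-backtracking walks in a graph. In a building of higher rank, one asks instead that the two neighbours of each vertex of the walk be opposite in its link. The resulting zeta functions have mostly been studied for finite quotients of affine buildings \cite{KangLi,KangYu}.

For finite spherical buildings, Brouwer \cite{Brouwer} showed that the eigenvalues of the opposition graphs are square roots of powers of $q$. Shen introduced the edge zeta function of such a building and computed it in type $\mathbf A$ \cite{ShenA}. He then proved in all types that its reciprocal poles are roots of powers of $q$ \cite{Shen}. That proof, the only general one we know, writes each step of a walk as a parabolic double coset in the group algebra. The product of these is collapsed by means of a decomposition theorem of C.~Luo, two corollaries on its behaviour under shifts, and a concatenation lemma \cite[\S\S2.3, 3.1, 3.4]{Shen}. Springer's theorem on the Hecke algebra is then applied.

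We replace everything before the last step by one geometric observation. Suppose that the great circle through a directed edge $e$ in an apartment has $2m$ edges. Then \emph{a geodesic walk of $m$ steps from $e$ ends at an edge opposite $e$, and each opposite edge is reached exactly once}. This follows from the convexity of apartments by a short induction. Shen's theorem (Theorem~\ref{main}) then needs only a count and a determinant, and no representation theory. Characters enter only in the refined form (Theorem~\ref{refined}), whose statement involves them.

The plan of reducing to opposition is Shen's, and our Proposition~\ref{half} is the geometric counterpart of his collapsing proposition \cite[\S3.1]{Shen}. Its proof is modelled on the classical fact that local geodesics of length at most $\pi$ in a CAT(1) space are geodesics \cite[Ch.~II.1]{BH}. Kang and Yu \cite{KangYu} prove a related straightening of successor chains in the affine building of $\mathrm{PGL}_n$. The convexity lemma is standard, the passage to chambers follows Brouwer (see also \cite{DMM}), and the determinant argument is Springer's \cite[Theorem~9.2.2]{GP}. We include proofs of all three.

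\paragraph{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:1} lists the textbook facts on buildings that we use and states the theorem.
\item Section~\ref{sec:2} identifies a power of the edge operator with opposition.
\item Section~\ref{sec:3} deduces the theorem and its refinement.
\item Section~\ref{sec:4} finds $m$ in the classical types by counting lines in a plane.
\end{itemize}

\section{Setting and Main Theorem}\label{sec:1}

\paragraph{The group}
Let $G$ be a finite group of Lie type over $\Fq$, split or twisted, with Borel subgroup $B$ and Weyl group $(W,S)$. We assume $|S|\ge2$, since otherwise the building has no edges. For $I\subseteq S$, let $w_I$ be the longest element of $W_I=\langle I\rangle$, and put $P_I=BW_IB$ and $w_0=w_S$.

Set $Q(w)=|BwB|/|B|$. This is the product of the $Q(s)$ over a reduced word for $w$. For $s\in S$ we have $Q(s)=q^{a_s}$, where the positive integer $a_s$ depends only on the conjugacy class of $s$ \cite[\S8.4]{GP}, \cite[\S2.3]{DMM}. Thus $a_t$ is defined for every reflection $t$. If $G$ is split, all $a_t$ equal $1$.

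\paragraph{The building}
Let $\B$ be the building of $G$. Its vertices have types in $S$. The simplices of \emph{cotype} $I$, whose vertices have the types in $S-I$, form the $G$-set $G/P_I$. We use the following basic facts \cite[Chs.~4--5]{AB}.
\begin{enumerate}
\item[(B1)] Each apartment is a copy of the Coxeter complex, which is the unit sphere of the reflection representation of $W$, triangulated by the walls. Any two simplices lie in an apartment, and two apartments containing both are related by a type-preserving isometry fixing both pointwise. The simplices are \emph{opposite} if they are antipodal in one, hence every, such apartment.

\item[(B2)] For a closed chamber $K$ of an apartment $\Sigma$, there is a retraction $\rho\colon\B\to\Sigma$ that is isometric on each chamber and satisfies $\rho^{-1}(x)=\{x\}$ for all $x\in K$.

\item[(B3)] The link of a vertex $y$ is a spherical building whose apartments are the links of $y$ in the apartments through $y$. Hence two neighbours of $y$ in an apartment are opposite in the link exactly when the edges joining them to $y$ make the angle $\pi$.

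\item[(B4)] Write $\delta(gB,hB)=w$ if $g^{-1}h\in BwB$. Each chamber has $Q(w)$ chambers at distance $w$, and distance $w_0$ means opposite. Let $T_w$ be the $0$--$1$ matrix of the relation $\delta=w$, acting on $\C[G/B]$. Then $T_wT_{w'}=T_{ww'}$ whenever $\ell(ww')=\ell(w)+\ell(w')$.

\item[(B5)] (Gate property.) Given a simplex $\sigma$ of cotype $I$ and a chamber $L$, there is a chamber $K_0\supseteq\sigma$ such that $\ell(\delta(L,K))=\ell(\delta(L,K_0))+\ell(\delta(K_0,K))$ for all chambers $K\supseteq\sigma$. These $K$ are the chambers with $\delta(K_0,K)\in W_I$.
\end{enumerate}

\paragraph{Geodesics and the zeta function}
A path $(x,y,z)$ in the $1$-skeleton is \emph{geodesic} if $x$ and $z$ are opposite in the link of $y$. Let $N(l)$ count the closed paths $(x_i)_{i\in\mathbb Z/l}$ that are geodesic at every vertex. The \emph{edge zeta function} and the \emph{edge eigenvalues} $\lambda_i\ne0$ are defined by
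\[
Z(\B,u)=\exp\Bigl(\sum_{l\ge1}\frac{N(l)}{l}u^l\Bigr)=\prod_i\frac1{1-\lambda_iu}.
\]

\begin{thm}[Shen]\label{main}
Every edge eigenvalue $\lambda$ of $\B$ has a power $\lambda^k$, with $k$ a positive integer, that is an integer power of $q$.
\end{thm}

Theorem~\ref{refined} shows that $k=2m$ works, and determines the powers of $q$ with their multiplicities.

\section{From Geodesic Walks to Opposition}\label{sec:2}

We first describe walks inside one apartment, and then show that every short walk lies in an apartment.

\subsection{The edge operator and great circles}

A directed edge $e=(x,y)$ has \emph{type} $(r,s)$ if $x$ has type $r$ and $y$ has type $s$. Its \emph{successors} are the edges $e'=(y,z)$ with $(x,y,z)$ geodesic, and we write $e\to e'$. Its \emph{opposites} are the edges $(-x,-y)$ in the apartments containing $e$. They have type $(w_0rw_0,w_0sw_0)$. On the complex vector space with basis the directed edges, define
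\[
Ae=\sum_{e\to e'}e',\qquad Oe=\sum_{e'\text{ opposite }e}e'.
\]
Then $N(l)=\tr A^l$, so $Z(\B,u)=\det(1-uA)^{-1}$ and the edge eigenvalues are the nonzero eigenvalues of $A$.

Let $\Sigma$ be an apartment containing $e$. The great circle through $e$ is the intersection of the walls containing $e$ (all of $\Sigma$ if $|S|=2$). It is therefore a subcomplex, that is, a polygon, which we orient by $e$. It is stable under the antipodal map, so it has an even number $2m$ of edges, and any $m$ consecutive edges form a half circle. By (B3),
\begin{equation}\label{straight}
\text{the only successor of $e$ in $\Sigma$ is the next edge of this polygon.}
\end{equation}

The group $W$ is transitive on the directed edges of a given type in the Coxeter complex. Hence the type $(r,s)$ of $e$ determines both $m$ and the type $\nex(r,s)$ of all successors of $e$. One trip around the polygon gives $\nex^{2m}(r,s)=(r,s)$, so $\nex$ is a permutation. Its orbits are Shen's \emph{type orbits}. All types in an orbit $C$ occur on one polygon, so $m$ depends only on $C$, and $|C|$ divides $2m$.

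\subsection{Half a great circle}

\begin{lemma}[Convexity of apartments]\label{convex}
Let $p$ be a great-circle arc of length less than $\pi$ in some apartment. Every apartment $\Sigma$ containing the endpoints of $p$ contains $p$.
\end{lemma}

\begin{proof}
By (B1), the endpoints are at the same distance in both apartments. So they are joined in $\Sigma$ by a unique shortest path $p_0$, of the same length as $p$. Parametrize both paths by arc length, fix a time $\tau$, and take $\rho$ as in (B2) for a chamber of $\Sigma$ containing $p_0(\tau)$. The path $\rho\circ p$ lies in $\Sigma$ and has the same endpoints and speed as $p_0$, so it equals $p_0$. Thus $p(\tau)\in\rho^{-1}(p_0(\tau))=\{p_0(\tau)\}$.
\end{proof}

\begin{prop}\label{half}
If the great circle through $e$ has $2m$ edges, then $A^me=Oe$.
\end{prop}

\begin{proof}
Consider a walk $e=e_0\to\dots\to e_j$ with $j\le m$, and write $e_i=(x_i,x_{i+1})$. We claim that \emph{every apartment $\Sigma$ containing $e_0$ and $e_j$ contains the whole walk}.

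This is clear for $j\le1$. For $j\ge2$, choose an apartment containing $e_0$ and $e_{j-1}$. By induction it contains $e_0,\dots,e_{j-1}$, and by \eqref{straight} these are consecutive edges of a great circle. The $j-1<m$ edges $e_1,\dots,e_{j-1}$ thus form an arc of length less than $\pi$. Its endpoints $x_1\in e_0$ and $x_j\in e_j$ lie in $\Sigma$, so Lemma~\ref{convex} proves the claim.

By the claim and \eqref{straight}, a walk of $m$ steps from $e$ runs halfway around a great circle of an apartment, so it ends opposite $e$. Conversely, let $e'$ be opposite $e$, and fix an apartment containing both. By \eqref{straight}, this apartment contains exactly one walk of $m$ steps from $e$ to $e'$. By the claim, there are no others in $\B$.
\end{proof}

\section{Passage to Chambers and Proof of the Main Theorem}\label{sec:3}

It remains to find the eigenvalues of $O^2$. We do this on chambers, where opposition is the operator $T_{w_0}$.

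\subsection{From edges to chambers}

Let $F_{r,s}$ be the span of the directed edges of type $(r,s)$, and put $I=S-\{r,s\}$. Let $\iota(e)\in\C[G/B]$ be the sum of the chambers containing $e$. The linear map $\iota$ commutes with $G$. It is injective on $F_{r,s}$, since a chamber has exactly one directed edge of each type.

\begin{lemma}\label{lift}
On $F_{r,s}$ we have $T_{w_0}\,\iota=Q(w_I)\,\iota\,O$, and consequently
\begin{equation}\label{key}
\iota\,A^{2m}=Q(w_I)^{-2}\,T_{w_0}^2\,\iota .
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of a chamber $L$ in $T_{w_0}\iota(e)$ is the number of chambers $K\supseteq e$ opposite $L$. By (B1), such a $K$ exists exactly when $L$ contains a directed edge opposite $e$. That edge is unique, as its type is prescribed. In this case the chambers counted are those $K\supseteq e$ farthest from $L$. By (B5) they are the $Q(w_I)$ chambers with $\delta(K_0,K)=w_I$. This proves the first identity.

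An edge opposite $e$ shares a great circle with $e$, so it has the same $m$, and Proposition~\ref{half} gives $A^{2m}e=O^2e$. Its cotype is $w_0Iw_0$, and $Q(w_{w_0Iw_0})=Q(w_I)$ because conjugate simple reflections have equal parameters. Applying the first identity twice gives \eqref{key}.
\end{proof}

\subsection{The determinant argument}

Fix a reduced word $w_0=s_1\cdots s_N$.

\begin{lemma}[Springer]\label{det}
The operator $T_{w_0}^2$ commutes with every $T_s$. Let $E\ne0$ be a subspace of $\C[G/B]$, stable under all $T_s$, on which $T_{w_0}^2$ is a scalar $z$. Let $b(s)$ be the multiplicity of $Q(s)$ as an eigenvalue of $T_s$ on $E$. Then $z\geq0$ and
\[
z^{\dim E}=\prod_{j=1}^N Q(s_j)^{2b(s_j)}.
\]
\end{lemma}

\begin{proof}
Put $s^*=w_0sw_0\in S$ and $w=w_0s$. Then $T_{w_0}=T_wT_s=T_{s^*}T_w$ by (B4), so $T_{s^*}T_{w_0}=T_{s^*}T_wT_s=T_{w_0}T_s$. Using this twice gives the commutation. The matrix $T_{w_0}$ is real symmetric, so $z\ge0$.

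The matrix $T_s+1$ is block diagonal with all-ones blocks of size $Q(s)+1$. So $T_s$ has only the eigenvalues $Q(s)$ and $-1$, and $\det(T_s|_E)=\pm Q(s)^{b(s)}$. Now take determinants on $E$ in $T_{w_0}^2=(T_{s_1}\cdots T_{s_N})^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The operator $A$ preserves $\bigoplus_{(r,s)\in C}F_{r,s}$ for each type orbit $C$, so $\lambda$ is an eigenvalue on one such sum. There $A^{2m}$ preserves each summand, so $\lambda^{2m}$ is an eigenvalue on some $F_{r,s}$. By \eqref{key}, $z=Q(w_I)^2\lambda^{2m}$ is an eigenvalue of $T_{w_0}^2$. Its eigenspace $E$ is stable under all $T_s$, and Lemma~\ref{det} shows that $\lambda^{2m\dim E}$ is an integer power of $q$.
\end{proof}

\subsection{Refinement of the main theorem}

The refined statement uses the standard correspondence between constituents of $\C[G/B]$ and characters of $W$, which we recall from \cite[\S\S8.1, 8.4]{GP}. The $T_w$ span the algebra $\mathcal H=\End_G\C[G/B]$. Hence
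\[
\C[G/B]=\bigoplus_\chi M_\chi\otimes E_\chi,
\]
where $M_\chi$ is the simple $G$-module with character $\chi$ and the $E_\chi$ are the simple $\mathcal H$-modules. The algebras $\mathcal H$ and $\C W$ are the specializations at $v=q$ and $v=1$ of the generic Hecke algebra, in which $(T_s-v^{a_s})(T_s+1)=0$. By Tits' deformation theorem, the irreducible characters of the generic algebra, over a splitting field, specialize bijectively to those of $\mathcal H$ and of $W$. Let $\chi_1$ be the character of $W$ matched in this way with $E_\chi$.

With $t$ running over all reflections of $W$, put
\[
f_\chi=\sum_t a_t\Bigl(1+\frac{\chi_1(t)}{\chi_1(1)}\Bigr).
\]
This is an integer. Indeed, the sum of $\chi_1(t)/\chi_1(1)$ over a conjugacy class is an algebraic integer, and it is rational because $t^2=1$.

Fix a type orbit $C$ and $(r,s)\in C$. Put $I=S-\{r,s\}$, $c=|C|$ and $d=2m/c$, and let $T_C$ be the restriction of $A^c$ to $F_{r,s}\cong\C[G/P_I]$. Write
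\[
F_{r,s}=\bigoplus_\chi M_\chi\otimes U_\chi,\qquad U_\chi=\Hom_G(M_\chi,F_{r,s}),
\]
and set $d_\chi=\dim M_\chi$ and $n_\chi=\dim U_\chi$. Only $\chi$ with $n_\chi\neq0$ are considered below. Since $T_C$ commutes with $G$, it acts on each $U_\chi$.

\begin{thm}[Refined form]\label{refined}
Put $\theta_\chi=Q(w_I)^{-2}q^{f_\chi}$, an integer power of $q$.
\begin{enumerate}
\item The operator $T_C^{\,d}$ is the scalar $\theta_\chi$ on $M_\chi\otimes U_\chi$. So its spectrum consists of the $\theta_\chi$, each taken $d_\chi n_\chi$ times.

\item For $\zeta^d=1$, let $m_{C,\chi}(\zeta)$ be the multiplicity of $\zeta\,\theta_\chi^{1/d}$ as an eigenvalue of $T_C$ on $U_\chi$. Then $\sum_\zeta m_{C,\chi}(\zeta)=n_\chi$, and $Z(\B,u)=\prod_CZ_C(u)$ with
\[
Z_C(u)=\prod_\chi\ \prod_{\zeta^d=1}\bigl(1-\zeta\,\theta_\chi^{1/d}\,u^c\bigr)^{-m_{C,\chi}(\zeta)\,d_\chi}.
\]
\end{enumerate}
In particular, every edge eigenvalue $\lambda$ coming from $C$ satisfies $\lambda^{2m}=\theta_\chi$ for some $\chi$.
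\end{thm}

\begin{proof}
By Schur's lemma, $T_{w_0}^2$ acts on $E_\chi$ as a scalar $z$. Let $n=\dim E_\chi=\chi_1(1)$. On the corresponding generic module, a generator $T_{s_j}$ has trace $b\,v^{a_{s_j}}-(n-b)$ for some integer $b$. Setting $v=q$ gives $b=b(s_j)$, and setting $v=1$ gives $2b=\chi_1(1)+\chi_1(s_j)$. The conjugates $(s_1\cdots s_{j-1})s_j(s_1\cdots s_{j-1})^{-1}$ list each reflection exactly once. So Lemma~\ref{det}, applied to a copy of $E_\chi$, reads $z^n=q^{nf_\chi}$. As $z\ge0$, we get $z=q^{f_\chi}$. Since $\iota$ embeds $M_\chi\otimes U_\chi$ in $M_\chi\otimes E_\chi$, equation \eqref{key} gives (1).

By (1), the $n_\chi$ eigenvalues of $T_C$ on $U_\chi$ are $d$-th roots of $\theta_\chi$. On the span of the edges with type in $C$, the operator $A$ shifts the $c$ summands cyclically. There $\tr A^l=0$ unless $c\mid l$, and $\tr A^{cj}=c\tr T_C^{\,j}$. So this span contributes the factor $\det(1-u^cT_C)^{-1}$ to $Z(\B,u)$, which gives (2).
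\end{proof}

\begin{rem}
The following comparisons with \cite[\S3.3]{Shen} are not used in the proofs.

(a) Our $m$ is the integer that Shen obtains from Luo's decomposition. Let $x_0,x_1,\dots$ be the vertices along the great circle, of types $r_0=r,\ r_1=s,\dots$. Shen's integer is characterized by the identity
\[
\sum_{j=1}^m\bigl(\ell(w_{S-\{r_j\}})-\ell(w_{S-\{r_{j-1},r_j\}})\bigr)=\ell(w_0)-\ell(w_I),
\]
whose terms are positive. The right side counts the walls not containing the circle, and the $j$-th term counts those among them that pass through $x_j$. Each such wall meets the circle in two antipodal vertices, hence in exactly one of $x_1,\dots,x_m$. So our $m$ satisfies the identity.

(b) Shen defines $m_{C,\chi}(\zeta)$ on the $P_I$-fixed space $\Hom_G(F_{r,s},M_\chi)$ of $M_\chi$. This space is dual to $U_\chi$, so the multiplicities agree.

(c) The formula for $f_\chi$ printed in \cite{Shen} is the case $a_t=1$. For twisted groups the weights are needed, as in \cite[Algorithm~1]{DMM}. For $\mathrm{SU}_4(q)$ and trivial $\chi$, for example, $T_{w_0}^2$ acts by $Q(w_0)^2=q^{12}$, whereas the unweighted sum is $8$.
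\end{rem}

\section{Examples: The Integer $m$ in the Classical Types}\label{sec:4}

By definition, $m$ is the number of distinct lines that the reflecting hyperplanes cut out on the plane spanned by an edge. This recovers the classical values in \cite[\S4.4]{Shen}. Below, an exponent denotes a repeated coordinate, and $i,j\geq1$.

\paragraph{Type $\mathbf A$}
Up to $W$, the plane consists of the vectors $(\alpha^i,\beta^j,\gamma^h)$ with coordinate sum zero, where $h\ge1$. The lines are $\alpha=\beta$, $\beta=\gamma$ and $\alpha=\gamma$. So $m=3$, and $k=6$ works in Theorem~\ref{main}.

\paragraph{Types $\mathbf B$ and $\mathbf C$}
The plane consists of the vectors $(\alpha^i,\beta^j,0^h)$ with $h\ge0$. The lines are $\alpha=0$, $\beta=0$ and $\alpha=\pm\beta$. So $m=4$, and $k=8$ works.

\paragraph{Type $\mathbf D_n$, $n\ge4$}
Up to the sign of the last coordinate, the plane has the same form as in type $\mathbf B$. The line $\alpha=0$ is lost exactly when $h=0$ and $i=1$, and the line $\beta=0$ exactly when $h=0$ and $j=1$. So $m=3$ if both vertex types are end nodes of the diagram, and $m=4$ otherwise.

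\section*{Further Directions}
\addcontentsline{toc}{section}{Further Directions}

The proof of Theorem~\ref{main} does not use the action of $G$. It applies to any finite spherical building in which each panel of cotype $s$ lies in $Q(s)+1\ge3$ chambers, including generalized polygons that do not come from a group. There it shows that some power of each edge eigenvalue is a product of integer powers of the $Q(s)$.

Shen also asks about zeta functions of the higher skeleta. It would be interesting to know whether Proposition~\ref{half} has an analogue for successor relations on higher-dimensional simplices, such as those studied in the affine case in \cite{KangYu}.

\end{document}
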